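# ASYMPTOTIC NORMALITY OF CONVEX LEVEL SET ESTIMATES

Claude

*Autonomous unpublished manuscript*

Hartigan's estimator of a convex level set of a bivariate density is the convex set of largest empirical excess mass. We prove a central limit theorem for the measure of its symmetric difference with the level set. We also show that its boundary converges locally, at rate $n^{-2/7}$, to a universal stationary process, and that its Hausdorff error has the exact order $(\log n/n)^{2/7}$ conjectured by Hartigan. The proof combines Poissonization with a stability property of near maximizers, which takes the place of finite range dependence.

*Key words and phrases.* Central limit theorem, convex set, empirical risk minimization, excess mass, level set estimation.

**1. Introduction.** Suppose that $X_1,\dots,X_n$ are independent points of $\mathbb R^2$ with density $f$ and empirical measure $P_n$. Fix $c>0$ and put

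$$C=\{z:f(z)\ge c\},\qquad \beta=\partial C .$$

Inference about $C$ requires the distribution of an estimator, and not only its rate. Mason and Polonik (2009) supplied such a result for the level set of a kernel density estimator, by proving that the measure of its symmetric difference with $C$ is asymptotically normal. Their estimator needs a bandwidth. Their proof relies on the independence of a Poissonized kernel estimator at distant points.

When $C$ is convex there is a classical alternative with no smoothing parameter. With $\lambda$ denoting Lebesgue measure, Hartigan (1987) proposed

$$\hat C_n\in\operatorname{argmax}\{P_n(K)-c\lambda(K):K\text{ compact and convex}\}.\tag{1.1}$$

This random polygon is a prototype of empirical risk minimization over an infinite dimensional class of sets. It has no explicit representation, and each part of its boundary depends on all the others. To our knowledge no limit law has been available for it when $\beta$ is a smooth curve.

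We provide a distribution theory for (1.1). Writing $Z$ for a standard normal variable, we show in particular that

$$n^{5/14}\{\lambda(\hat C_n\Delta C)-E\lambda(\hat C_n\Delta C)\}\xrightarrow{d}\sigma_\lambda Z,\qquad 0<\sigma_\lambda<\infty .\tag{1.2}$$

The excess risk $\int_{\hat C_n\Delta C}|f-c|\,d\lambda$ obeys the same law with norming $n^{9/14}$. We also find the local limit of $\partial\hat C_n$ and the exact order of its largest deviation from $\beta$.

After a review of earlier work, Section 2 gives the theorems, some heuristics, a possible application and the proofs. It closes with remarks on the variance.

1.1. *Related work and literature.* For plug-in estimators, Cadre (2006) found the first order behavior of the symmetric difference. Later contributions include Chen, Genovese and Wasserman (2017) on confidence sets and Qiao (2020) on bandwidth choice.

The excess mass approach is due to Hartigan (1987) and Müller and Sawitzki (1991). Hartigan conjectured the Hausdorff rate $(\log n/n)^{2/7}$ for (1.1). Polonik (1995) bounded its symmetric difference error by $O_P(n^{-2/7})$, and Tsybakov (1997) determined minimax rates for convex level sets. Brunel (2018) surveys convex set estimation, and Han (2021) gives rates for empirical risk minimizers over general classes of sets.

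The known limit laws for excess mass sets are of cube root type; see Nolan (1991) for ellipsoids, and Chernoff (1964) and Kim and Pollard (1990) for the general phenomenon. The closest work is Berthet and Einmahl (2022), who prove weak convergence of set-valued estimators at rate $n^{-1/3}$. They require the excess risk to dominate the squared Hausdorff distance. This fails here, since removing a cap of height $t$ costs only $t^{5/2}$.

Our results are analogues of those of Groeneboom, Hooghiemstra and Lopuhaä (1999) for the Grenander estimator and of Calka, Schreiber and Yukich (2013) for convex hulls. In both cases an explicit description of the estimator yields fast decay of dependence, which we do not have. Cheng, Otto and Palmieri (2026) study a related white noise problem with length in place of convexity.

Several devices in the proof are borrowed. Comparing optimizers through a small shift of the noise goes back to Aizenman and Wehr (1990); see also Dario, Harel and Peled (2021) and, for variance lower bounds, Chatterjee (2019). Forcing all optimizers through a narrow place is an idea of E, Khanin, Mazel and Sinai (2000). We also use the hole filling iteration of Widman (1971) and dyadic merging as in Ibragimov (1975).

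**2. Main results.** The assumptions (D) and (G) are stated in Section 2.3. They say that $\beta$ has positive curvature $\kappa$, that $\nabla f\neq0$ on $\beta$, and that $G$ is a measure with density $g|f-c|^{p-1}$ for some $p\ge1$. On $\beta$ define

$$a=\Big(\frac{c^2\kappa}{|\nabla f|^4}\Big)^{1/7},\qquad \ell=\Big(\frac{c}{\kappa^3|\nabla f|^2}\Big)^{1/7},\tag{2.1}$$

and let $\mathcal H$ denote arc length.

THEOREM 1. *Under* (D) *and* (G), *as $n\to\infty$, we have $n^{2p/7}EG(\hat C_n\Delta C)\to\mu_G$ and*

$$n^{(4p+1)/14}\{G(\hat C_n\Delta C)-EG(\hat C_n\Delta C)\}\xrightarrow{d}\sigma_GZ,\tag{2.2}$$

*with convergence of variances. The constants are positive and finite, and equal*

$$\mu_G=\frac{\mathfrak m_p}{p}\int_\beta g|\nabla f|^{p-1}a^p\,d\mathcal H,\qquad \sigma_G^2=\frac{\mathfrak v_p}{p^2}\int_\beta g^2|\nabla f|^{2p-2}a^{2p}\ell\,d\mathcal H,$$

*where $\mathfrak m_p$ and $\mathfrak v_p$ are the universal constants in* (2.4).

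For a signed measure $\nu$ and a function $u$ write

$$\nu[u]=\nu\{(x,y):0<y\le u(x)\}-\nu\{(x,y):u(x)<y\le0\}.$$

A function $\varphi(x,y)$ is identified with the measure $\varphi\,dx\,dy$. Let $W$ be standard white noise on $\mathbb R^2$. For a compact interval $I$, let $U_I$ be the maximizer of

$$W[u]-\frac12\int u^2\quad\text{over all }u\text{ with }u(t)-t^2/2\text{ concave on }\mathbb R\text{ and }u=0\text{ off }I.\tag{2.3}$$

It exists and is unique almost surely; see Section 2.7. We give $C(\mathbb R)$ the topology of locally uniform convergence.

THEOREM 2. (i) *As $r\to\infty$, $U_{[-r,r]}$ converges in probability in $C(\mathbb R)$ to a stationary process $U$. For every $p\ge1$ the numbers*

$$\mathfrak m_p=E|U(0)|^p,\qquad \mathfrak v_p=\lim_{r\to\infty}\frac1r\operatorname{Var}\int_0^r|U|^p\tag{2.4}$$

*exist and lie in $(0,\infty)$.*

(ii) *Assume* (D). *Fix $z\in\beta$ and let $z(t)$ be the point of $\beta$ at signed arc length $t$ from $z$. Let $D_n(\cdot)$ be the signed distance to $\partial\hat C_n$, positive inside $\hat C_n$. Then, in $C(\mathbb R)$,*

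$$\frac{n^{2/7}}{a(z)}\,D_n\big(z(n^{-1/7}\ell(z)\,\cdot\,)\big)\xrightarrow{d}U .$$

THEOREM 3. *Under* (D) *there are constants $0<A_1\le A_2<\infty$ such that, almost surely for all large $n$,*

$$A_1(\log n/n)^{2/7}\le d_{\rm Haus}(\hat C_n,C)\le A_2(\log n/n)^{2/7}.$$

REMARK 1. The choice $g=1$, $p=1$ gives (1.2), and $g=1$, $p=2$ gives the excess risk. The theorems hold for any measurable choice of maximizer in (1.1).

REMARK 2. As in Mason and Polonik (2009), the centering in (2.2) is the expectation. We do not prove that it may be replaced by $n^{-2p/7}\mu_G$, and we do not treat higher dimensions.

2.1. *Heuristics.* Convexity allows a displacement of $\beta$ by $t$ along an arc of length about $\sqrt t$. This loses excess mass $t^{5/2}$ and meets noise of size $(t^{3/2}/n)^{1/2}$. The two balance at $t=n^{-2/7}$. Thus $\hat C_n\Delta C$ consists of about $n^{1/7}$ pieces of area $n^{-3/7}$. If they were independent, the standard deviation would be $n^{-5/14}$.

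They are not independent. We can only show that the criterion on an arc of $r$ pieces decouples from the rest up to an error $\varepsilon(r)$, which decays more slowly than any power of $r$. However, an error $\varepsilon$ in the criterion changes the symmetric difference on that arc by at most a power of $\varepsilon$ times its typical fluctuation. These relative errors need only be summable along $r=2,4,8,\dots$, and they are.

2.2. *Possible application to testing and confidence statements.* Theorem 1 gives a bandwidth-free version of the online test of Mason and Polonik (2009). One rejects a known density $f$ when the left side of (2.2) exceeds $1.96\,\sigma_G$ in absolute value, and the asymptotic level is $0.05$. For unknown $f$, Theorem 2 shows that $n^{2/7}D_n(z)/a(z)$ is asymptotically pivotal. By Theorem 3, a band around $\partial\hat C_n$ eventually contains $\beta$ if its width is of larger order than $(\log n/n)^{2/7}$, and eventually fails to do so if its width is of smaller order.

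2.3. *Assumptions and notation.*

ASSUMPTIONS ON THE DENSITY $f$.

(D.i) $C$ is compact and convex with nonempty interior, and $\beta$ is a $C^2$ curve with curvature $\kappa>0$.

(D.ii) $f$ is bounded, is $C^1$ near $\beta$, and has $\nabla f\ne0$ on $\beta$.

ASSUMPTION ON $G$.

(G) $dG=g|f-c|^{p-1}d\lambda$, where $p\ge1$ and $g\ge0$ is bounded, continuous near $\beta$ and not identically zero on $\beta$.

The constants implied by $\lesssim$ and $\asymp$, and the positive constants $c_0,c_1,\dots$, depend only on $f,c,g,p$. We take $n$ large throughout, and read probabilities as outer probabilities where necessary.

*Coordinates.* Put $\delta=n^{-1/7}$. Place the origin in the interior of $C$, and let $1/w(\theta)$ be the radius of $\beta$ in direction $\theta$. Then $k=w''+w$ is continuous and positive. Set $k_0=\min k$ and $k_1=\max(1,2\max k)$. Let $\mathbb T$ be the circle of length $2\pi/\delta$, and let $M=c_*\delta^{-2}$. The map

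$$\Psi(x,y)=\frac{e^{i\delta x}}{w(\delta x)-\delta^2y}$$

identifies the strip $\mathbb T\times[-M,M]$ with a collar around $\beta$. Its Jacobian is $\delta^3j$, where $j=(w-\delta^2y)^{-3}$. We choose $c_*\le\min(1,k_0/4)$ so small that the collar has probability at most $1/2$, and that on it $j\asymp1$, $f\asymp1$ and $(c-f)/y\asymp\delta^2$. Planar sets and functions are identified with their traces on the strip.

A continuous $u:\mathbb T\to[-M,M]$ defines the closed star-shaped set $K_u$ with boundary $\Psi(x,u(x))$. This set is convex exactly when

$$u''+\delta^2u\le k(\delta x)$$

in the sense of distributions, and then we call $u$ *admissible*. Admissibility is a local property and is preserved under minima. It implies $u''\le k_1$, and it is implied by $u''\le k_0/2$.

*Poissonization.* Let $\eta$ be a Poisson process with mean measure $nf\lambda$. On the strip its intensity is $\delta^{-4}\rho$, where $\rho=fj\asymp1$. Put $\xi=\delta^2(\eta-E\eta)$. The rescaled criterion is

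$$H(u)=\delta^2(\eta-nc\lambda)(K_u)-\delta^2(\eta-nc\lambda)(C)=\xi[u]-\int V(x,u(x))\,dx,$$

where $V(x,y)=\delta^{-2}\int_0^y\{(c-f)j\}(x,t)\,dt$. Fix $b\ge2$ with $y^2/b\le V\le by^2$. We also have

$$G(K_u\Delta C)=\delta^{2p+1}\Gamma[u],\qquad \Gamma=\operatorname{sign}(y)\,\delta^{2-2p}g|f-c|^{p-1}j,\qquad|\Gamma|\lesssim|y|^{p-1}.\tag{2.5}$$

If $\delta^2|\varphi|\le\rho/2$, the Poisson law with intensity $\delta^{-4}(\rho+\delta^2\varphi)$ has a density $L$ with respect to the law of $\eta$, and

$$EL^2=\exp\int\!\!\int\varphi^2/\rho.\tag{2.6}$$

For a closed arc $I$, or for $I=\mathbb T$, let $\mathcal A_I$ be the compact set of admissible functions that vanish off $I$. An *$I$-maximizer* is a maximizer of the upper semicontinuous function $H$ on $\mathcal A_I$. Let $u_I$ be one, selected measurably from the restriction of $H$ to $\mathcal A_I$. The $u_I$ for nonoverlapping arcs are independent. If $I\ne\mathbb T$ has length $r$, then $u''\le k_1$ gives

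$$|u|\le k_1r^2,\qquad|u'|\le k_1r\qquad\text{for }u\in\mathcal A_I.\tag{2.7}$$

2.4. *Localization and proof of Theorem 3.* We begin with three deterministic lemmas. Let $d_0=(8/k_0)^{1/2}$.

LEMMA 2.1. *Let $u,v$ be admissible, with $|u|,|v|\le m\le M$ on an interval of length $2d_0\sqrt m$. Then $u$ on the left of the interval can be joined admissibly to $v$ on its right by a function bounded by $m$ in absolute value.*

PROOF. Let $x_0$ be the midpoint and $q(x)=-m+k_0(x-x_0)^2/4$. This function is admissible on the interval and equals $m$ at its ends. Use $\min(u,q)$ on the left half and $\min(v,q)$ on the right half. The result is continuous. At the three junctions it is touched from above by $u$, $q$ and $v$, so its derivative can only jump downward. □

We call this a *patch of height $m$*.

LEMMA 2.2. *If $u$ is admissible and $|u(x)|=m$, then $\int_{x-\sqrt m}^{x+\sqrt m}u^2\gtrsim m^{5/2}$.*

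PROOF. Put $t_0=(m/k_1)^{1/2}/5$, and note that $u(x+t)-k_1t^2/2$ is concave in $t$. If $u(x)=-m$, then $u(x+t)\le-m+k_1t^2/2$ for all $t$ of one sign. If $u(x)=m$, then either $u\ge m/2$ on $[x,x+t_0]$, or concavity forces $u\le-m/2$ on $[x+4t_0,x+5t_0]$. In each case $|u|\ge m/2$ on an interval of length $t_0$. □

Given a center $x_0$ and a constant $d_1$, define

$$B(m)=[x_0-d_1\sqrt m,\,x_0+d_1\sqrt m],\qquad Q(m)=B(m)\times[-m,m],$$

$$\|\nu\|_m=\sup_{K\text{ convex}}|\nu(Q(m)\cap K)|.$$

If two admissible functions agree off $B(m)$ and are bounded by $m$ on it, their values of $\nu[\cdot]$ differ by at most $2\|\nu\|_m$. The next lemma fixes $d_1$ in terms of $b,k_0,k_1$. We then decrease $c_*$, if necessary, so that $B(M)$ covers less than half of $\mathbb T$.

LEMMA 2.3. *There are $d_1\ge2d_0+1$ and $c_0\le1$ with the following property. Let $0<m\le M$ and $\Lambda\ge1$. Suppose that $H(u)=\tilde\xi[u]-\int\tilde V(x,u(x))\,dx$ with $\tilde V(x,0)=0$, and that on $Q(m)$*

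$$\tilde V\ge\Lambda y^2/b\ \text{ everywhere},\qquad\tilde V\le b\Lambda y^2\ \text{ for }x\notin B(m/4).$$

*If $\|\tilde\xi\|_m\le c_0\Lambda m^{5/2}$, then for any $I$, every $I$-maximizer with $|u|\le m$ on $B(m)$ has $|u|\le m/4$ on $B(m/4)$.*

PROOF. Take $x_0=0$ and $d_1=2J(2d_0+1)$, where $J=3N+3$. The implied constants in this proof do not depend on $N$. Put $t_i=(J+i)(2d_0+1)\sqrt m$, so that $B(m/4)=[-t_0,t_0]$ and $B(m)=[-t_J,t_J]$. Let

$$S_i=\int_{-t_i}^{t_i}\tilde V(x,u(x))\,dx,\qquad h_i=\sup\{|u(x)|:t_i\le|x|\le t_{i+1}\}.$$

For $1\le i\le J-2$, compare $u$ with a function $v$ that vanishes on $[-t_i,t_i]$ and equals $u$ off $[-t_{i+1},t_{i+1}]$. In each of the two cells in between we use a patch of height $h_i$. If $u$ vanishes on a subinterval of a cell, we instead switch between $0$ and $u$ there without a patch. The latter is possible whenever the cell is not contained in $I$, so $v\in\mathcal A_I$. From $H(v)\le H(u)$ we get

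$$S_i\lesssim\Lambda h_i^{5/2}+\|\tilde\xi\|_m.$$

Lemma 2.2 gives $\Lambda h_i^{5/2}\lesssim S_{i+2}-S_{i-1}$. Since $S_{i-1}\le S_i$, it follows that

$$S_{i-1}\le qS_{i+2}+O(\|\tilde\xi\|_m)$$

for a constant $q<1$. Also $S_{J-2}\lesssim\Lambda m^{5/2}+\|\tilde\xi\|_m$. Iterating $N$ times, we find $S_1\lesssim(q^N+c_0)\Lambda m^{5/2}$. By Lemma 2.2 again, $|u|^{5/2}\lesssim(q^N+c_0)m^{5/2}$ on $B(m/4)$. Take $N$ large and $c_0$ small. □

We control the noise with two known results.

FACT 1 [van der Vaart and Wellner (1996), Section 2.7.3 and Theorem 2.14.2]. The convex subsets of a square have $L_1$ bracketing entropy $O(\varepsilon^{-1/2})$. Consequently the uniform empirical process indexed by them has bounded expected supremum norm. Uniformly bounded and uniformly Lipschitz convex functions on an interval have entropy $O(\varepsilon^{-1/2})$ in the supremum norm.

FACT 2 [Wu (2000), Proposition 3.1]. Let $S$ be a square integrable function of a Poisson process with total mean at most $\nu$. If adding a point changes $S$ by at most $1$, then $P\{S-ES>t\}\le\exp\{-\frac t2\log(1+t/\nu)\}$.

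LEMMA 2.4. *Let $\pi$ be a Poisson process on the strip with intensity at most $N$, and let $m\le M$. Then $\|\pi-E\pi\|_m$ has $L_4$ norm $O(N^{1/2}m^{3/4}+1)$. If $N\lesssim\delta^{-4}$, then for some constants $A_0$ and $c_1$,*

$$P\{\delta^2\|\pi-E\pi\|_m>Am^{3/4}\}\le e^{-c_1A^2},\qquad A_0\le A\le\delta^{-2}m^{3/4}.\tag{2.8}$$

PROOF. The set $\Psi(Q(m))$ lies in a rectangle with sides of order $\delta\sqrt m$ and $\delta^2m$. Restrict $\pi$ to $Q(m)$, and add an independent Poisson process to make it homogeneous on this rectangle, with total mean $\nu\asymp Nm^{3/2}$. By Jensen's inequality this does not decrease the expected supremum. Convexity is affine invariant, so conditioning on the number of points and using Fact 1 gives $E\|\pi-E\pi\|_m\lesssim\sqrt\nu$. Both claims now follow from Fact 2. □

Let $\Omega(x_0)$ be the supremum of $|u(x)|$ over $|x-x_0|\le1$, over all $I$ and over all $I$-maximizers $u$.

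LEMMA 2.5. (i) *For $m\ge1$ we have $P\{\Omega(x_0)>m\}\lesssim\exp(-c_2m^{7/2})$.*

(ii) *There are constants $m_*$ and $c_3$ with the following property. Suppose that $m\ge m_*$ and $\exp(-c_3m^{7/2})\ge\delta^{1/2}$. Then there is an event of probability at least $\exp(-c_3m^{7/2})$, determined by $\eta$ on $Q(3m)$, on which every $\mathbb T$-maximizer has $|u|>m$ somewhere in $B(3m)$.*

PROOF. (i) We may assume that $m$ is large and less than $M$. Apply Lemma 2.3 with $\Lambda=1$ successively at the heights $m_i=4^{-i}M$ that exceed $m$. By (2.8), its hypothesis fails at height $m_i$ with probability at most $\exp(-c_1c_0^2m_i^{7/2})$. Sum over $i$.

(ii) Let $R=[x_0-\sqrt m,x_0+\sqrt m]\times(m,3m]$, and let $\xi'$ be the restriction of $\xi$ to the complement of $R$. Suppose that $|u|\le m$ on $B(3m)$. Two patches of height $3m$ change $u$, within $B(3m)$, into a function $v$ that equals $3m$ on $[x_0-\sqrt m,x_0+\sqrt m]$. Then

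$$H(v)-H(u)\ge\xi(R)-2\|\xi'\|_{3m}-c_4m^{5/2}.$$

Hence $u$ is not a maximizer if $\|\xi'\|_{3m}\le m^{5/2}$ and $\xi(R)>(c_4+2)m^{5/2}$. These two events are independent, and the first has probability at least $1/2$ by (2.8). The variable $\xi(R)$ has variance of order $m^{3/2}$, and by the Berry–Esseen theorem its distribution function is within $O(\delta^2)$ of a normal one. So the second event has probability at least $2\exp(-c_3m^{7/2})$ when $c_3$ is large. □

To return to the sample we use the following.

FACT 3. Let a Borel set have probability $q\le1/2$. The law of the sample points in this set has a density, bounded by an absolute constant, with respect to the law of the points of $\eta$ in it. The total variation distance between the two laws is at most $q$.

Indeed, on configurations of $i$ points the density is the ratio of the Poisson$(n-nq)$ mass at $n-i$ to the Poisson$(n)$ mass at $n$; compare Giné, Mason and Zaitsev (2003). The second assertion is the bound of Barbour and Hall (1984).

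We also need consistency. The excess risk of $\hat C_n$ is at most $2\sup_K|P_n(K)-\int_Kf|$, with $K$ ranging over convex sets. This supremum tends to zero almost surely [Ranga Rao (1962)]. By the bounded differences inequality, it exceeds any fixed positive number with exponentially small probability. By (D), convex sets at a fixed Hausdorff distance or more from $C$ have excess risk bounded away from zero. Therefore,

$$\text{with probability at least }1-e^{-c_5n},\quad\hat C_n=K_{\hat u}\ \text{ for a }\mathbb T\text{-maximizer }\hat u,\tag{2.9}$$

where $H$ is now computed from the sample.

PROOF OF THEOREM 3. We have $d_{\rm Haus}(K_u,C)\asymp\delta^2\sup|u|$. For large $A$, Lemma 2.5(i) shows that $\sup_x\Omega(x)\le(A\log n)^{2/7}$ except with probability $O(n^{-2})$.

Next choose $m\asymp(\log n)^{2/7}$ with $\exp(-c_3m^{7/2})=\delta^{1/2}$, and apply Lemma 2.5(ii) in at least $\delta^{-2/3}$ disjoint windows. Every $\mathbb T$-maximizer then has $\sup|u|>m$, except with probability at most $\exp(-\delta^{-1/6})$. Fact 3, applied to the collar, transfers both bounds to the sample. Conclude by (2.9) and the Borel–Cantelli lemma. □

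2.5. *Exchange and stability of maximizers.* In this section $I\ne\mathbb T$ is an arc of length $r\ge r_0$, where $r_0$ is a large constant. Note that $\delta\lesssim1/r$. A quantity is *negligible* if it is $O(r^{-q})$ for every $q$, uniformly in $n$ and $I$. Put

$$\varepsilon(r)=\exp\{-(\log r)^{1/5}\},\qquad\tau(r)=(\log r)^{-5}.$$

LEMMA 2.6. *Outside an event of negligible probability, the following holds for every $I'\supset I$ and every $I'$-maximizer $u$. We have $|u|\le\log r$ on $I$. Moreover, there is a $v\in\mathcal A_I$ with $|v|\le\log r$ that equals $u$ on $I$, except within distance $r^{1/4}$ of the endpoints, and satisfies*

$$H(v)\ge H(u_I)-\varepsilon(r).$$

PROOF. The bound on $u$ follows from Lemma 2.5(i). Put

$$J=\lceil(\log r)^{1/5}\rceil,\qquad m_i=4^{-i}\log r,\qquad\Lambda_i=Jm_i^{-7/4},\qquad0\le i\le J.$$

For a center $x_0$ define $\varphi=\sum_i2\Lambda_i\,y\,1_{Q(m_i)}$ and $\tilde\xi=\xi+\varphi$. Then $H(u)=\tilde\xi[u]-\int\tilde V(x,u(x))\,dx$ with

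$$\tilde V=V+\sum_i\Lambda_i\min(y^2,m_i^2)\,1_{B(m_i)}(x).$$

Since $\Lambda_{i+1}>2\Lambda_i$, this function meets the conditions of Lemma 2.3 at height $m_i$ with $\Lambda=1+\Lambda_i$. Call $x_0$ *good* if

$$\|\tilde\xi\|_{m_i}\le c_0\Lambda_im_i^{5/2}=c_0Jm_i^{3/4}\qquad\text{for }0\le i\le J.$$

This event is determined by $\eta$ on $Q(\log r)$.

We have $\delta^2\sup|\varphi|\le r^{-2+o(1)}$, so $\delta^{-4}(\rho-\delta^2\varphi)$ is a valid intensity. Under it, $\tilde\xi$ is $\delta^2$ times the centered Poisson process. By (2.8), $x_0$ is then good with probability at least $1-(J+1)\exp(-c_1c_0^2J^2)\ge1/2$. Each term of $\varphi$ has $L_2$ norm $O(J)$, so $\iint\varphi^2\lesssim J^4$. By (2.6) and the Cauchy–Schwarz inequality, under the original law

$$P\{x_0\text{ is good}\}\ge\tfrac14\exp\{-O(J^4)\}\ge r^{-1/10}.$$

Each of the two end zones of $I$ of length $r^{1/4}$ contains at least $r^{1/5}$ disjoint windows $B(\log r)$. So each zone contains such a window with a good center, except with negligible probability.

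At the two good centers, $J$ applications of Lemma 2.3 give $|u|,|u_I|\le m_J$ on $B(m_J)$. Using patches of height $m_J$ in these two small windows, form $v$, equal to $u$ between them and to $u_I$ outside. Likewise form $v'$, equal to $u_I$ between them and to $u$ outside. Then $v\in\mathcal A_I$ and $v'\in\mathcal A_{I'}$.

The criterion is additive in $x$, and off the two windows the pair $v,v'$ takes the same values as the pair $u,u_I$. The windows contribute to each of the four values of $H$ at most a constant times

$$\|\tilde\xi\|_{m_J}+(1+\Lambda_J)m_J^{5/2}\lesssim4^{-3J/4}\log r.$$

This is $o(\varepsilon(r))$ because $4^{3/4}>e$. Hence $H(v)+H(v')\ge H(u)+H(u_I)-\varepsilon(r)$. Since $H(v')\le H(u)$, the lemma follows. □

The next lemma is the key step. We write $\overline Y=Y-EY$, and $|Y|_4$ for the $L_4$ norm of a random variable.

LEMMA 2.7. *Let $I_0\subset I$ be an arc of length $s\ge1$. Let $\varphi$ vanish off $I_0\times[-\log r,\log r]$ and satisfy $|\varphi|\le(\log r)^p$. Put $Y=\varphi[u_I]$. Then*

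$$\Big|\sup\big\{|\varphi[v]-Y|:v\in\mathcal A_I,\ H(v)\ge H(u_I)-\varepsilon(r)\big\}\Big|_4\lesssim\tau(r)\big(|\overline Y|_4+\sqrt s\big).$$

PROOF. Replacing $\varphi$ by $-\varphi$, it suffices to bound $\varphi[v]-Y$ from above. Put $t=\varepsilon(r)^{1/2}$ and $h=t/\sqrt s$.

Remove from $\eta$, by thinning, a Poisson process $\pi^-$ of intensity $\delta^{-2}h\varphi_-$. Add an independent one, $\pi^+$, of intensity $\delta^{-2}h\varphi_+$. The result $\eta^*$ is Poisson with intensity $\delta^{-4}(\rho+\delta^2h\varphi)$. Its criterion $H^*$ satisfies

$$H^*(u)=H(u)+h\varphi[u]+\delta^2(\pi^+-E\pi^+)[u]-\delta^2(\pi^--E\pi^-)[u].$$

Let $\mathcal E$ be the supremum over $\mathcal A_I$ of the absolute value of the last two terms combined. Split the support of $\varphi$ into $O(s)$ parts, each within a box $Q(\log r)$. Lemma 2.4 and $\delta\lesssim1/r\le\sqrt h$ give $|\mathcal E|_4\lesssim s\delta\sqrt h\,(\log r)^{O(1)}$. Since $s\le r$, it follows that $|\mathcal E|_4/h\le\sqrt s\,r^{-1/4+o(1)}$. Thus

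$$e:=\frac{\varepsilon(r)+2\mathcal E}{h}\qquad\text{satisfies}\qquad|e|_4\lesssim t\sqrt s.$$

Let $u^*$ be the selection $u_I$ computed from $\eta^*$, and put $Y^*=\varphi[u^*]$. For $v$ as in the statement we have $H^*(u^*)\ge H^*(v)$ and $H(v)\ge H(u^*)-\varepsilon(r)$. Adding these inequalities gives $\varphi[v]\le Y^*+e$. It therefore suffices to bound

$$T=Y^*+e-Y.$$

Taking $v=u_I$ shows that $T\ge0$. We now use this sign together with the closeness of the laws of $Y^*$ and $Y$.

Let $L$ be the likelihood ratio of $\eta^*$ with respect to $\eta$, and put $t_1=t(\log r)^{p+1}$. Then $EL^2\le2$ by (2.6). The variable $\log L$ is a constant plus a Poisson integral. It has mean and variance $O(t_1^2)$ and jumps $O(t_1)$. By Bernstein's inequality, $|L-1|\le\sqrt t$ outside an event of negligible probability. As $|\overline Y|\le r^2$, we obtain

$$E\big(|L-1|\,\overline Y^4\big)\le\sqrt t\,E\overline Y^4+\text{a negligible term}.\tag{2.10}$$

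In particular $|Y^*-EY|_4\lesssim|\overline Y|_4+1$.

Let $\psi(y)=y|y|^3$, so that $(y-y')^4\le8\{\psi(y)-\psi(y')\}$ whenever $y\ge y'$. Then

$$\tfrac18ET^4\le E\{\psi(Y^*-EY+e)-\psi(Y^*-EY)\}+E\{(L-1)\psi(\overline Y)\}.$$

By Hölder's inequality the first term is at most $4|e|_4(|Y^*-EY|_4+|e|_4)^3$. The second is bounded by (2.10). Hence $ET^4\lesssim\sqrt t\,(|\overline Y|_4+\sqrt s)^4$. Finally, $t^{1/8}\lesssim\tau(r)$. □

2.6. *Approximate additivity.* Put $Y_I=\Gamma[u_I]$, and let $\Gamma_I$ be the restriction of $\Gamma$ to $x\in I$. Define

$$R_I=\sup\{|\Gamma_I[u]-Y_I|:I'\supset I,\ u\text{ an }I'\text{-maximizer}\}.$$

PROPOSITION 2.8. (i) *For an arc $I\neq\mathbb T$ of length $r\ge r_0$ we have $|R_I|_4\lesssim\tau(r)\sqrt r$.*

(ii) *If an arc $I$, or $I=\mathbb T$, is divided into arcs $I_1,\dots,I_N$ of length at least $r\ge r_0$, then*

$$\Big|\overline Y_I-\sum_i\overline Y_{I_i}\Big|_4\lesssim\frac{\sqrt{|I|}}{(\log r)^4},\qquad\Big|EY_I-\sum_iEY_{I_i}\Big|\lesssim\frac{|I|}{\sqrt r}.$$

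(iii) *Let $\varphi$ be a fixed bounded function with compact support, and put $\varphi_0(x,y)=\varphi(x-x_0,y)$. Let $I$ have length $r$ and midpoint within a fixed distance of $x_0$. For large $r$, the supremum of $|\varphi_0[u]-\varphi_0[u_I]|$ over $I'\supset I$ and $I'$-maximizers $u$ has $L_4$ norm $O(\tau(r))$. The constant may depend on $\varphi$.*

PROOF. On the event of Lemma 2.6 we have $\varphi_0[u]=\varphi_0[v]$. So (iii) follows from Lemma 2.7.

Next apply Lemma 2.7 to $\varphi=\Gamma_I1\{|y|\le\log r\}$, with $s=r$. On the event of Lemma 2.6 we have $\Gamma_I[u]=\varphi[u]$, $Y_I=\varphi[u_I]$ and $|\varphi[u]-\varphi[v]|\lesssim r^{1/4}(\log r)^{p+1}$. The complementary event contributes a negligible amount, since by Lemma 2.5(i) all these variables have $L_8$ norm $O(r^2)$. Therefore

$$|R_I|_4\lesssim\tau(r)\big(|\overline Y_I|_4+\sqrt r\big).\tag{2.11}$$

Independent centered variables $T_i$ satisfy $|\sum T_i|_4^2\le\sqrt3\sum|T_i|_4^2$. Suppose that the arcs $I_i$ of a partition are merged with their neighbors in groups of two or three. For a merged arc $I'$, the difference $Y_{I'}-\sum_{I_i\subset I'}Y_{I_i}$ is bounded in absolute value by $\sum_{I_i\subset I'}R_{I_i}$. It depends only on the points of $\eta$ over $I'$, so these differences are independent. Consequently

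$$\Big|\sum_{I'}\overline Y_{I'}-\sum_i\overline Y_{I_i}\Big|_4\lesssim\Big(\sum_i|R_{I_i}|_4^2\Big)^{1/2}.\tag{2.12}$$

Let $s_i$ be the supremum of $|\overline Y_I|_4/\sqrt{|I|}$ over all $I$ with $2^ir_0\le|I|<2^{i+1}r_0$. By (2.7), $s_0\lesssim1$. Bisect such an arc $i$ times, and use (2.11) and (2.12) at each level. This gives

$$s_i\lesssim1+\sum_{l<i}\tau(2^lr_0)(1+s_l).$$

Since $\sum_l\tau(2^lr_0)<\infty$, the discrete Gronwall inequality shows that $s_i\lesssim1$, uniformly in $i$ and $n$. Together with (2.11) this proves (i).

For (ii), merge the arcs in pairs, with one triple if their number is odd, and repeat until one arc is left. After $l$ rounds all lengths are at least $2^lr$. By (i) and (2.12) the total error is $O(\sqrt{|I|}\sum_l\tau(2^lr))$, which is the first bound. The second follows from $|Y_I-\sum Y_{I_i}|\le\sum R_{I_i}$ and (i). □

2.7. *Proof of Theorem 2.* The class in (2.3) is compact in the supremum norm, as in (2.7). By Fact 1 and Dudley's entropy bound, $W[\cdot]$ has a continuous version on it. A continuous Gaussian process on a compact metric space, all of whose increments have positive variance, almost surely has a unique maximizer [Kim and Pollard (1990), Lemma 2.6]. So $U_I$ is well defined. Put

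$$\Phi_r=\int|U_{[0,r]}|^p.$$

Let $\iota(\theta)$ be the speed of the polar parametrization of $\beta$, and define

$$\zeta=\frac{1}{w^3\iota},\qquad\alpha=\frac\iota\ell,\qquad\gamma=\frac1p\,g|\nabla f|^{p-1}a^p\ell.$$

To first order, the point $\Psi(x,y)$ lies at normal distance $\delta^2\zeta y$ from $\beta$. The formula for curvature in polar coordinates reads $k=\kappa\iota^2/\zeta$.

LEMMA 2.9. *Let $\delta x_n\to\theta$. Jointly for any finite family of fixed intervals $I$,*

$$u_{x_n+I}(x_n+\cdot)\xrightarrow{d}(a/\zeta)\,U_{\alpha I}(\alpha\,\cdot),\qquad Y_{x_n+I}\xrightarrow{d}\gamma\int|U_{\alpha I}|^p,$$

*where the coefficients are evaluated at $\theta$.*

PROOF. Shift $x_n$ to $0$. All the classes $\mathcal A_I$ lie in one compact class $\mathcal U$, consisting of the functions with $u''\le k_1$ that vanish off a fixed interval. Write $\eta$ as a sum of $\lceil\delta^{-4}\rceil$ independent copies of a Poisson process. By Fact 1, $\mathcal U$ has a finite bracketing integral. The bracketing central limit theorem for triangular arrays [van der Vaart and Wellner (1996), Theorem 2.11.9] then gives $\xi[\cdot]\xrightarrow{d}(c\iota\zeta)^{1/2}W[\cdot]$ in $\ell^\infty(\mathcal U)$. Also, uniformly on compact sets,

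$$V\to\tfrac12|\nabla f|\iota\zeta^2y^2,\qquad\Gamma\to\operatorname{sign}(y)\,g|\nabla f|^{p-1}\iota\zeta^p|y|^{p-1}.$$

The class $\mathcal A_I$ converges, in the Hausdorff metric on subsets of $\mathcal U$, to $\{u:u''\le k(\theta),\ u=0\text{ off }I\}$. Indeed, multiplication by $1-o(1)$ maps each of these two classes into the other.

By (2.1), $a=\kappa\ell^2$ and $(ca\ell)^{1/2}=|\nabla f|a^2\ell$. So the substitution $\zeta u(x)=a\tilde u(\alpha x)$ turns the limiting problem into a positive multiple of (2.3). Its maximizer is unique. Passing to an almost surely convergent representation, we see that the maximizers converge, and with them the $Y_I$. □

Apply Lemma 2.9 to any one density satisfying (D), with $g=1$. The variables involved are bounded, by (2.7). Hence Lemma 2.5(i) and Proposition 2.8 carry over to the processes $U_I$, with $\int|U_I|^p$ in place of $Y_I$.

*Construction of $U$.* The tail bound and semiconcavity show that the family $\{U_I\}$ is tight in $C(\mathbb R)$. The maps $u\mapsto\varphi[u]$, with $\varphi$ the indicator of a rational rectangle, are continuous and separate points. By Proposition 2.8(iii), any weak limit of $(U_{[t-r,t+r]},U_{I'})$, with $r\to\infty$ and $I'\supset[t-r,t+r]$, is therefore carried by the diagonal. Thus $U_{[t-r,t+r]}$ is Cauchy in probability, and its limit $U$ does not depend on $t$. It follows that $U$ is stationary. By the tail bound it has moments of all orders.

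*Proof of* (ii). Let $\theta$ be the direction of $z$, let $x_n=\theta/\delta$, and let $I=x_n+[-r,r]$. The same argument shows that, on compact sets around $x_n$, all $\mathbb T$-maximizers are uniformly close in probability to $u_I$, as $n\to\infty$ and then $r\to\infty$. By Fact 3 this remains true for the sample.

By (2.7), $u_I$ depends only on the points with $|y|\le k_1(2r)^2$. This band has probability $O(\delta^2)$ for fixed $r$, so Lemma 2.9 also holds for the sample. With (2.9) we conclude that

$$\hat u(x_n+\cdot)\xrightarrow{d}(a/\zeta)\,U(\alpha\,\cdot),\tag{2.13}$$

both for the sample and in the Poisson model.

Locally $\hat u$ and its slope are bounded in probability. So the tangents of $\partial\hat C_n$ and $\beta$ differ there by $O_P(\delta)$, and

$$D_n(\Psi(x_n+x,0))=\delta^2\{\zeta\hat u(x_n+x)+o_P(1)\}$$

locally uniformly in $x$. The arc length from $z$ to $\Psi(x_n+x,0)$ is $\delta\iota x(1+o(1))$. This proves (ii).

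*The constants.* By (2.13) and Lemma 2.5(ii), $U$ is not almost surely zero. Hence $\mathfrak m_p>0$. Letting $I'$ increase to $\mathbb R$ in Proposition 2.8(i) gives

$$\Big|\int_0^r|U|^p-\Phi_r\Big|_4\lesssim\tau(r)\sqrt r,\qquad\text{and so}\qquad E\Phi_r=\mathfrak m_pr+O(\tau(r)\sqrt r).\tag{2.14}$$

Put $\sigma^2(r)=\operatorname{Var}(\Phi_r)/r$. Divide $[0,r']$ into intervals of length $r$ and one of length in $[r,2r)$. Proposition 2.8(ii) shows that $\limsup_{r'\to\infty}|\sigma(r')-\sigma(r)|\lesssim(\log r)^{-4}$. So $\sigma(r)$ has a finite limit. By (2.14) the limit $\mathfrak v_p$ exists too, and

$$|\sigma(r)-\sqrt{\mathfrak v_p}|\lesssim(\log r)^{-4}.\tag{2.15}$$

It remains to show that $\mathfrak v_p>0$. Put $h=r^{-1/2}(\log r)^{-2}$. Let $U^h$ solve (2.3) on $[0,r]$ with $\int u^2$ multiplied by $1+h$. By scaling, $U^h$ has the law of

$$(1+h)^{-4/7}\,U_{[0,(1+h)^{2/7}r]}\big((1+h)^{2/7}\,\cdot\big).$$

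By (2.14), and because $\tau(r)\sqrt r=o(hr)$,

$$E\Phi_r-E\int|U^h|^p=\mathfrak m_pr\{1-(1+h)^{-4p/7}\}+O(\tau(r)\sqrt r)\gtrsim hr.\tag{2.16}$$

Now let $U'$ solve (2.3) on $[0,r]$ with $W$ shifted by $-hy\,1\{0\le x\le r,\ |y|\le\log r\}$. The likelihood ratio $L$ of this shift satisfies

$$E(L-1)^2\lesssim h^2r(\log r)^3=o(1).$$

So the tail bound and the Cauchy–Schwarz inequality give $\sup|U'|\le\log r$, except with negligible probability. The criterion for $U'$ dominates that for $U^h$, with equality at functions bounded by $\log r$. Hence $U'=U^h$ except with negligible probability, and both are bounded by $r^2$. Up to a negligible term, the left side of (2.16) is therefore

$$-E\{(L-1)\overline\Phi_r\}\lesssim hr(\log r)^{3/2}\sigma(r).$$

Thus $\sigma(r)\gtrsim(\log r)^{-3/2}$. In view of (2.15), this is impossible if $\mathfrak v_p=0$. □

2.8. *Proof of Theorem 1.* Fix $r\ge r_0$. Divide $\mathbb T$ into arcs $I_i$ of length $r$, apart from one of length in $[r,2r)$, and put $S_{n,r}=\sum_iY_{I_i}$. In the Poisson model the summands are independent and uniformly bounded. Lemma 2.9 holds along every sequence of positions, so the first two moments of $Y_{I_i}$ converge uniformly in the position. Hence

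$$\delta\,ES_{n,r}\to\mu_r:=\frac1r\int_0^{2\pi}\gamma\,E\Phi_{\alpha r}\,d\theta,\qquad\delta\operatorname{Var}S_{n,r}\to\sigma_r^2:=\frac1r\int_0^{2\pi}\gamma^2\operatorname{Var}\Phi_{\alpha r}\,d\theta.$$

By Lindeberg's theorem $\sqrt\delta\,\overline S_{n,r}\xrightarrow{d}\sigma_rZ$, and this sequence is bounded in $L_4$. Since $\alpha\,d\theta=d\mathcal H/\ell$, (2.14) and (2.15) show that $\mu_r\to\mu_G$ and $\sigma_r^2\to\sigma_G^2$ as $r\to\infty$. Both limits are positive by Theorem 2 and (G). By Proposition 2.8(ii), the Poisson mean $b_n=EY_{\mathbb T}$ satisfies $\delta b_n\to\mu_G$.

Apply Proposition 2.8(i) to the two halves of $\mathbb T$. It shows that the supremum of $|\Gamma[u]-Y_{\mathbb T}|$ over all $\mathbb T$-maximizers $u$ has $L_4$ norm $o(\delta^{-1/2})$. With Proposition 2.8(ii) this yields

$$\limsup_{n\to\infty}\sqrt\delta\,\Big|\sup_u\big|\Gamma[u]-b_n-\overline S_{n,r}\big|\Big|_4\lesssim(\log r)^{-4}.\tag{2.17}$$

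We now pass to the sample, keeping the Poisson centering constants. Fact 3, applied to the collar, preserves (2.17) and the $L_4$ bound on $\sqrt\delta\,\overline S_{n,r}$. The sum $S_{n,r}$ depends only on the points in a band of probability $O(\delta^2)$. So Fact 3 also preserves its limit law.

Put $\hat Y_n=\delta^{-2p-1}G(\hat C_n\Delta C)$. By (2.5), $\hat Y_n=\Gamma[\hat u]$ on the event (2.9). The maximum in (1.1) is nonnegative, so $\lambda(\hat C_n)\le1/c$ and $G(\hat C_n\Delta C)$ is bounded. The complement of (2.9) therefore contributes $o(1)$ to all our $L_4$ norms. Letting $n\to\infty$ and then $r\to\infty$, we obtain

$$\sqrt\delta\,(\hat Y_n-b_n)\xrightarrow{d}\sigma_GZ,$$

and the left side is bounded in $L_4$. Its mean thus tends to $0$ and its variance to $\sigma_G^2$. So $b_n$ may be replaced by $E\hat Y_n$, and $\delta E\hat Y_n\to\mu_G$. Since $\delta^{-2p-1/2}=n^{(4p+1)/14}$, the theorem follows. □

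2.9. *Remarks on the variance.* The density enters $\mu_G$ and $\sigma_G^2$ only through explicit integrals over $\beta$. We have no closed forms for $\mathfrak m_p$ and $\mathfrak v_p$. They do not depend on $f$, however, and by (2.14) and (2.15) they can be approximated by simulating (2.3).

As an example, let $f$ be the standard bivariate normal density and let $0<c<1/(2\pi)$. Then $\beta$ is a circle of radius $R=\sqrt{-2\log(2\pi c)}$, on which $\kappa=1/R$ and $|\nabla f|=cR$. Thus $a=(c^2R^5)^{-1/7}$ and $\ell=(R/c)^{1/7}$. For $G=\lambda$ we get

$$\mu_\lambda=2\pi\mathfrak m_1(R/c)^{2/7},\qquad\sigma_\lambda^2=2\pi\mathfrak v_1R^{-2/7}c^{-5/7}.$$
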